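\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\Htwo{\mathcal H_2}
\def\cW{\mathcal W}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{range}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Variational Characterization of $\Htwo$-Optimal Model Reduction\\
and Global Convergence of the\\ Iterative Rational Krylov Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
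\maketitle

\begin{abstract}
We study $\Htwo$-optimal model reduction of state-space symmetric systems, a
class that includes discretized diffusion equations and RC networks. The
standard solver is the iterative rational Krylov algorithm (IRKA). Its
convergence on this class has been known only locally, and only for one input.
We show that the reduction problem is equivalent to maximizing a convex
function over the set of Galerkin models, and that each IRKA step computes a
supporting point of this set. From this geometry we prove that IRKA, without
damping or line search, decreases the $\Htwo$ error monotonically and converges
from every starting subspace, for any number of inputs. With one input, the
limit satisfies the second-order optimality condition for almost every choice
of initial shifts. The same characterization shows that globally optimal
$\Htwo$ model reduction is NP-hard.
\end{abstract}

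\tableofcontents

\section{Introduction}

Let $A\in\R^{n\times n}$ be symmetric positive definite and let
$B\in\R^{n\times m}$. The system $\dot x=-Ax+Bu$, $y=B^Tx$ is called
\emph{state-space symmetric}, and its transfer function is
\begin{equation}\label{eq:H}
H(s)=B^T(sI+A)^{-1}B .
\end{equation}
Given an order $1\le r<n$, we consider the \emph{$\Htwo$-optimal model
reduction problem}
\begin{equation}\label{eq:mor}
\min_{G\in\cR_r}\ \|H-G\|^2 .
\end{equation}
Here $\|\cdot\|$ is the $\Htwo$ norm, and $\cR_r$ consists of all real, stable,
strictly proper $m$-by-$m$ rational functions of order (McMillan degree) at
most $r$. No symmetry is required of $G$. A system with a positive definite
mass matrix is brought to the form~\eqref{eq:H} by a congruence.

Every $V\in\R^{n\times r}$ with orthonormal columns defines a
\emph{Galerkin model}
\begin{equation}\label{eq:HV}
H_V(s)=B_V^T(sI+A_V)^{-1}B_V,\qquad A_V=V^TAV,\quad B_V=V^TB,
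\end{equation}
which depends only on $\ran(V)$. It will turn out in Section~\ref{sec:var}
that~\eqref{eq:mor} is equivalent to the maximization of a convex function:
\begin{equation}\label{eq:max}
\max_{G\in\cW}\ \|G\|^2,\qquad \cW:=\{H_V\mid V\in\R^{n\times r},\ V^TV=I\}.
\end{equation}
We refer to $\cW$ as the \emph{Galerkin range} of $H$.

\medskip
The first-order optimality conditions for $\Htwo$ approximation go back to
Meier and Luenberger~\cite{ML} and Wilson~\cite{Wilson}. They say that $G$
interpolates $H$ at the mirror images of its own poles. The iterative rational
Krylov algorithm (IRKA) of Gugercin, Antoulas and Beattie~\cite{GAB} is the
fixed-point iteration for this self-consistency condition. It has become the
standard method for large systems; see~\cite{ABG,VGA}.

The convergence theory of IRKA has lagged behind its use. For general systems
the iteration can fail, and descent has been secured by changing the
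algorithm, with a trust region~\cite{BG} or a line search~\cite{MBDG}. For the
original iteration, the principal result is due to Flagg, Beattie and
Gugercin~\cite{FBG}: if $H$ is state-space symmetric and $m=1$, then IRKA is
locally convergent to local minimizers. To our knowledge, it has remained open
whether IRKA converges on symmetric systems from an arbitrary start, even for
$m=1$. We also know of no result that determines the computational complexity
of $\Htwo$-optimal model reduction.

This paper answers both questions. We prove that IRKA on a symmetric system
never increases the error, and that its whole sequence of reduced models
converges to a model satisfying the first-order conditions. This holds for
every $m$, $r$ and starting subspace (Theorem~\ref{thm:conv}). For $m=1$, strict
saddles attract only a null set of initial shifts (Theorem~\ref{thm:siso}). We
then prove that finding a global minimizer is NP-hard, already for diagonal $A$
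(Theorem~\ref{thm:hard}).

Our approach comes from the work of Bai and Lu~\cite{BL} on monotone nonlinear
eigenvector problems. They characterize the solutions through the maximization
of a convex function over a joint numerical range. They then observe that a
self-consistent-field (SCF) step moves to a supporting point of that range, and
deduce global convergence. We show that IRKA has the same structure, with
$\cW$ in place of the joint numerical range.

Several other ingredients have precedents. Benner and Breiten~\cite{BB} related
locally optimal models of symmetric systems to low-rank approximations of the
Gramian in the energy norm of~\cite{VV}. The relations~\eqref{eq:err}
and~\eqref{eq:fq} below are in essence theirs. For $r=1$, the connection between
IRKA and alternating minimization in that norm appears in~\cite{BR}. The
orthogonality of the new error to the previous model is part of the Riemannian
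view of IRKA in~\cite{MBDG}. For $m=1$, it is classical that optimal models have
real poles and positive residues; see~\cite{BW}. The identity in
Lemma~\ref{lem:identity}, which compares \emph{every} reduced model with a
Galerkin model, appears to be new.

Section~\ref{sec:var} establishes the variational characterization.
Section~\ref{sec:irka} treats the geometry, the convergence and the stability
of IRKA. Section~\ref{sec:hard} applies the characterization to computational
complexity, and Section~\ref{sec:end} lists what remains open.

\medskip
As for notation, if $G$ and $R$ have impulse responses $g$ and $\varrho$, then
$\langle G,R\rangle=\int_0^\infty\tr(g(t)^T\varrho(t))\,dt$ and
$\|G\|^2=\langle G,G\rangle$. In particular,
\begin{equation}\label{eq:repro}
\Big\langle \frac{bb^T}{s+\sigma},\,R\Big\rangle=b^TR(\sigma)\,b
\qquad\text{for }\sigma>0,\ b\in\R^m .
\end{equation}
The Frobenius norm is $\|\cdot\|_F$, the spectral radius is $\rho(\cdot)$, and
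$X\succeq0$ means that $X$ is symmetric positive semi-definite. The
Grassmannian of $r$-dimensional subspaces of $\R^n$ is $\mathrm{Gr}(r,n)$, and
we identify a subspace with any orthonormal basis $V$ of it.

\section{Variational characterization}\label{sec:var}

A Galerkin approximation of a positive definite problem underestimates the
energy. In this section we turn this fact into a description of the global
minimizers of~\eqref{eq:mor}.

\subsection{Galerkin models}

Diagonalizing $A_V$ by an orthogonal matrix writes each $G\in\cW$ as
\begin{equation}\label{eq:pr}
G(s)=\sum_{j=1}^r\frac{b_jb_j^T}{s+\sigma_j},\qquad \sigma_j>0,\quad b_j\in\R^m .
\end{equation}
With such a $G$ we associate the tangential rational Krylov space
\begin{equation}\label{eq:K}
\cK(G):=\operatorname{span}\{(A+\sigma_jI)^{-1}Bb_j\mid j=1,\dots,r\}.
\end{equation}
It has dimension at most $r$. It depends only on the poles of $G$ and the ranges
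of its residues.

\begin{lemma}\label{lem:galerkin}
Let $V\in\mathrm{Gr}(r,n)$.
\begin{enumerate}[(a)]
\item For $\sigma>0$, $b\in\R^m$ and $x=(A+\sigma I)^{-1}Bb$,
\begin{equation}\label{eq:dist}
b^T\big(H(\sigma)-H_V(\sigma)\big)b=\min_{v\in\ran(V)}(x-v)^T(A+\sigma I)(x-v).
\end{equation}
If $x\in\ran(V)$, then $H_V(\sigma)b=H(\sigma)b$ and
$b^TH_V'(\sigma)b=b^TH'(\sigma)b$.
\item If $G$ has the form~\eqref{eq:pr}, then
$\langle G,H_V\rangle\le\langle G,H\rangle$. Equality holds if and only if
$\cK(G)\subset\ran(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item~(a), expand
\[
(x-v)^T(A+\sigma I)(x-v)=b^TH(\sigma)b-\big[2v^TBb-v^T(A+\sigma I)v\big].
\]
Over $\ran(V)$, the bracket has the maximum $b^TH_V(\sigma)b$, attained only at
$\hat x=V(A_V+\sigma I)^{-1}B_Vb$. This gives~\eqref{eq:dist}. If
$x\in\ran(V)$, then $\hat x=x$. Hence $H_V(\sigma)b=B^Tx=H(\sigma)b$, and both
derivatives equal $-x^Tx$.

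For item~(b), formula~\eqref{eq:repro} gives
$\langle G,H-H_V\rangle=\sum_jb_j^T(H(\sigma_j)-H_V(\sigma_j))b_j$. Now
apply~\eqref{eq:dist} to each term.
\end{proof}

Taking $G=H_V$ in item~(b) shows that the \emph{residual}
\[
\res(G):=\langle G,H-G\rangle
\]
is non-negative on $\cW$. Expanding the square gives
\begin{equation}\label{eq:err}
\|H-G\|^2=\|H\|^2-\|G\|^2-2\res(G)\le\|H\|^2-\|G\|^2\qquad\text{for }G\in\cW.
\end{equation}

\begin{definition}\label{def:stat}
A model $G\in\cW$ is \emph{stationary} if $\res(G)=0$.
\end{definition}

By Lemma~\ref{lem:galerkin}, $G=H_V$ is stationary exactly when
$\cK(G)\subset\ran(V)$. In that case
\begin{equation}\label{eq:foc}
G(\sigma_j)b_j=H(\sigma_j)b_j,\qquad b_j^TG'(\sigma_j)b_j=b_j^TH'(\sigma_j)b_j,
\qquad j=1,\dots,r .
\end{equation}
These are the first-order $\Htwo$ optimality conditions~\cite{GAB,VGA}; the left
tangential conditions follow by transposition.

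\subsection{Characterization of the global minimizers}

Let $P$ be the Gramian, that is, the solution of $AP+PA=BB^T$. On symmetric
matrices we use the energy norm
\[
\|X\|_A^2:=\tr\big(X(AX+XA)\big)=2\tr(XAX).
\]
Since $\|P\|_A^2=\tr(B^TPB)=\|H\|^2$, we have
\begin{equation}\label{eq:q}
\|P-X\|_A^2=\|H\|^2-q(X),\qquad q(X):=2\tr(B^TXB)-2\tr(XAX).
\end{equation}
The same formula for the reduced system shows that
\begin{equation}\label{eq:fq}
\|H_V\|^2=\max_{Y=Y^T}q(VYV^T),
\end{equation}
with the maximum attained at the Gramian $Y\succeq0$ of $(A_V,B_V)$.

Now let $G\in\cR_r$ be arbitrary. Choose a minimal realization
$G(s)=C(sI+S)^{-1}N$ whose observability Gramian is the identity, so that
\begin{equation}\label{eq:normal}
S+S^T=C^TC .
\end{equation}
Let $Z=\int_0^\infty e^{-At}BCe^{-St}\,dt$. It has at most $r$ columns and solves
$AZ+ZS=BC$. We set
\[
M=Z^TZ,\qquad K=Z^TAZ,\qquad \beta=Z^TB .
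\]

\begin{lemma}\label{lem:identity}
For every $G\in\cR_r$,
\begin{equation}\label{eq:identity}
\|H-G\|^2=\|P-ZZ^T\|_A^2+\|N-\beta\|_F^2+\|CM-\beta^T\|_F^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the normalization, $\|G\|^2=\|N\|_F^2$. By the definition of $Z$,
$\langle H,G\rangle=\tr(\beta^TN)$. Hence
\begin{equation}\label{eq:step1}
\|H-G\|^2=\|H\|^2-\|\beta\|_F^2+\|N-\beta\|_F^2 .
\end{equation}
Multiplying the equation for $Z$ by $Z^T$ gives
\begin{equation}\label{eq:small}
K+MS=\beta C .
\end{equation}
Multiply~\eqref{eq:small} by $M$ on the right and take the trace.
By~\eqref{eq:normal}, $2\tr(MSM)=\|CM\|_F^2$, so
\[
2\tr(KM)=2\tr(\beta CM)-\|CM\|_F^2=\|\beta\|_F^2-\|CM-\beta^T\|_F^2 .
\]
Therefore
$q(ZZ^T)=2\|\beta\|_F^2-2\tr(KM)=\|\beta\|_F^2+\|CM-\beta^T\|_F^2$.
Together with~\eqref{eq:q} and~\eqref{eq:step1}, this proves~\eqref{eq:identity}.
\end{proof}

\begin{theorem}\label{thm:vc}
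Let $H$ be as in~\eqref{eq:H}.
\begin{enumerate}[(a)]
\item The following extrema are attained and satisfy
\begin{equation}\label{eq:three}
\min_{G\in\cR_r}\|H-G\|^2\ =\ \|H\|^2-\max_{G\in\cW}\|G\|^2\ =
\min_{X\succeq0,\ \rank X\le r}\|P-X\|_A^2 .
\end{equation}
\item Every maximizer of~\eqref{eq:max} is stationary and is a global minimizer
of~\eqref{eq:mor}.
\item Every global minimizer of~\eqref{eq:mor} is the Galerkin model of a
subspace of dimension at most $r$. In particular, it is state-space symmetric.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\cW$ is a continuous image of $\mathrm{Gr}(r,n)$, so the maximum is
attained. The second equality in~\eqref{eq:three} follows from~\eqref{eq:q}
and~\eqref{eq:fq}. Call this common value $\mu$. By Lemma~\ref{lem:identity},
$\|H-G\|^2\ge\mu$ for all $G\in\cR_r$. For a maximizer $G$ of~\eqref{eq:max},
equation~\eqref{eq:err} gives $\|H-G\|^2=\mu-2\res(G)$, where $\res(G)\ge0$.
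This proves items~(a) and~(b).

For item~(c), let $\|H-G\|^2=\mu$. By~\eqref{eq:identity}, $N=\beta$,
$CM=\beta^T$, and $ZZ^T$ attains the last minimum in~\eqref{eq:three}.

We first show that $M$ is invertible. Let $y\in\ker M=\ker Z$. Then
$N^Ty=B^TZy=0$, and~\eqref{eq:small} gives $MSy=\beta Cy$.
By~\eqref{eq:normal},
\[
MS^Ty=(MC^T-\beta)Cy=0 .
\]
Thus $\ker M$ is invariant under $S^T$ and is contained in $\ker N^T$. Since
$(S,N)$ is controllable, $\ker M=\{0\}$.

Next, $Y=I$ maximizes $q(ZYZ^T)$ over $Y\succeq0$. Setting the derivative to zero
gives $KM+MK=\beta\beta^T$. With $C=\beta^TM^{-1}$, equation~\eqref{eq:small}
becomes $MS=\beta\beta^TM^{-1}-K=MKM^{-1}$. Hence $S=KM^{-1}$, and
\[
G(s)=\beta^TM^{-1}(sI+KM^{-1})^{-1}\beta=\beta^T(sM+K)^{-1}\beta .
\]
This is the Galerkin model of $\ran(Z)$.
\end{proof}

Theorem~\ref{thm:vc} has two implications. First, complex poles, non-symmetric
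residues and oblique projections bring no advantage for a symmetric system,
however many inputs it has. This parallels the observation in~\cite{BL} that
complex vectors do not improve the maximum for real data. Second, the last
expression in~\eqref{eq:three} is an explicit weighted low-rank approximation
problem. We will use it in Section~\ref{sec:hard}.

\section{Geometry and global convergence of IRKA}\label{sec:irka}

Suppose the current reduced model has poles $-\sigma_j$ and residues $c_jb_j^T$.
An IRKA step for~\eqref{eq:H} forms the two spaces spanned by the vectors
$(A+\sigma_jI)^{-1}Bb_j$ and $(A+\sigma_jI)^{-1}Bc_j$, respectively, and takes
the associated Petrov--Galerkin model~\cite{GAB}. For a model of the
form~\eqref{eq:pr}, both spaces equal $\cK(G)$. Starting from any
$G_0=H_{V_0}\in\cW$, the algorithm therefore reads
\begin{equation}\label{eq:irka}
G_{k+1}=H_{V_{k+1}},\qquad V_{k+1}\in\mathrm{Gr}(r,n),\qquad
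\ran(V_{k+1})\supset\cK(G_k),
\end{equation}
for $k=0,1,\dots$.

If $\dim\cK(G_k)=r$, then $V_{k+1}$ is determined. Otherwise any completion of
the basis is allowed, for instance the one returned by a QR factorization. In
practice IRKA is often started from real or complex shifts and tangential
directions that are closed under conjugation. When the left and right
directions agree, which is no restriction for $m=1$, the first model lies in
$\cW$ and serves as $G_0$.

\subsection{Geometry of IRKA}

A point $G_+\in\cW$ is a \emph{supporting point} of $\cW$ with outer normal $G$
if $\langle G,R-G_+\rangle\le0$ for all $R\in\cW$. The next theorem is the
counterpart of the geometric interpretation of the SCF in~\cite{BL}.

\begin{theorem}\label{thm:geo}
The iterates~\eqref{eq:irka} satisfy
\begin{equation}\label{eq:geo}
G_{k+1}\in\argmax_{G\in\cW}\ \langle G_k,G\rangle
\qquad\text{and}\qquad
\langle G_k,G_{k+1}\rangle=\langle G_k,H\rangle .
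\end{equation}
Conversely, every maximizer in~\eqref{eq:geo} is an admissible next iterate.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:galerkin}(b), $\langle G_k,H_V\rangle\le\langle G_k,H\rangle$ for
all $V$, with equality exactly when $\ran(V)\supset\cK(G_k)$. Such a $V$ exists
because $\dim\cK(G_k)\le r$.
\end{proof}

The gradient of $\|G\|^2$ at $G_k$ is $2G_k$. So an IRKA step maximizes the
linearization of the objective of~\eqref{eq:max} over all of $\cW$, although
$\cW$ need not be convex. The supporting hyperplane always passes through $H$.
A model $G$ is stationary when it is itself a supporting point for the outer
normal $G$.

\subsection{Convergence analysis}

Convexity of the objective now yields monotonicity. To obtain convergence of
the whole sequence, we use the gradient inequality of
\L{}ojasiewicz~\cite{Loj} in the following form. If $f$ is real analytic on a
compact analytic Riemannian manifold and $f_*\in\R$, then there are
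$\theta\in(0,1)$ and $c,\epsilon>0$ such that
\begin{equation}\label{eq:loj}
|f(V)-f_*|^\theta\le c\,\|\grad f(V)\|\qquad\text{whenever }|f(V)-f_*|<\epsilon .
\end{equation}
This follows from the usual local inequality by covering the level set
$\{f=f_*\}$ with finitely many neighborhoods. The summation argument based
on~\eqref{eq:loj} is standard; see~\cite{ABS}.

\begin{theorem}\label{thm:conv}
Let $\{G_k\}$ be generated by IRKA~\eqref{eq:irka} from any $G_0\in\cW$, and let
$\delta_k=\|G_{k+1}-G_k\|$.
\begin{enumerate}[(a)]
\item For all $k\ge0$,
\begin{align}
\|G_{k+1}\|^2-\|G_k\|^2&=\delta_k^2+2\res(G_k),\label{eq:up}\\
\|H-G_k\|^2-\|H-G_{k+1}\|^2&=\delta_k^2+2\res(G_{k+1}).\label{eq:down}
\end{align}
In particular, the $\Htwo$ error decreases strictly unless $G_{k+1}=G_k$, and
\[
\min_{0\le k<\ell}\res(G_k)\le\frac{\|H\|^2}{2\ell}\qquad\text{for all }\ell\ge1 .
\]
\item $\sum_k\delta_k<\infty$, and $G_k$ converges in $\Htwo$ to a stationary model
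$G_*\in\cW$.
\item If $G_*$ has order $r$, then the shifts, listed in increasing order,
converge to the mirrored poles of $G_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
For item~(a), Theorem~\ref{thm:geo} gives
$\langle G_k,G_{k+1}-G_k\rangle=\res(G_k)$, which is~\eqref{eq:up}.
Equation~\eqref{eq:down} follows from~\eqref{eq:up} and~\eqref{eq:err}. For the
last claim, sum~\eqref{eq:up} over $k<\ell$ and use $\|G_\ell\|^2\le\|H\|^2$,
which is a consequence of~\eqref{eq:err}.

For item~(b), let $f(V)=\|H_V\|^2$. It is a rational function of the entries of
$V$, and so is real analytic on $\mathrm{Gr}(r,n)$. The impulse response of $H_V$
is $B_V^Te^{-A_Vt}B_V$ with $A_V\succeq\lambda_{\min}(A)I$. It decays
exponentially, together with its derivatives in $V$, uniformly in $V$. Hence
$V\mapsto H_V$ is a $C^1$ map into $\Htwo$, and its differential $dH_V$ is
bounded by a constant $c_1$.

By Theorem~\ref{thm:geo}, $V_k$ maximizes $\langle G_{k-1},H_V\rangle$ for
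$k\ge1$. Therefore $\langle G_{k-1},dH_{V_k}[\xi]\rangle=0$ for every tangent
vector $\xi$, and
\[
df(V_k)[\xi]=2\langle G_k,dH_{V_k}[\xi]\rangle=2\langle G_k-G_{k-1},dH_{V_k}[\xi]\rangle .
\]
It follows that
\begin{equation}\label{eq:relerr}
\|\grad f(V_k)\|\le2c_1\delta_{k-1}.
\end{equation}

By~\eqref{eq:up}, $f(V_k)$ increases to a limit $f_*$, and the gaps
$e_k=f_*-f(V_k)$ satisfy $e_k-e_{k+1}\ge\delta_k^2$. If some $e_k$ is zero, then
the sequence is constant from that index on. Otherwise, \eqref{eq:loj}
and~\eqref{eq:relerr} give $0<e_k^\theta\le2cc_1\delta_{k-1}$ for large $k$. By the
concavity of $t^{1-\theta}$,
\[
e_k^{1-\theta}-e_{k+1}^{1-\theta}\ \ge\ (1-\theta)\,e_k^{-\theta}\delta_k^2
\ \ge\ \frac1{c_2}\,\frac{\delta_k^2}{\delta_{k-1}},\qquad c_2=\frac{2cc_1}{1-\theta}.
\]
Consequently,
\[
2\delta_k\le\delta_{k-1}+\frac{\delta_k^2}{\delta_{k-1}}
\le\delta_{k-1}+c_2\big(e_k^{1-\theta}-e_{k+1}^{1-\theta}\big).
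\]
Summing over $k$ shows that $\sum_k\delta_k<\infty$. So $G_k$ converges, and its
limit $G_*$ lies in the compact set $\cW$. Since $\res(G_k)\to0$ by~\eqref{eq:up},
we have $\res(G_*)=0$.

For item~(c), every limit point $V_*$ of $\{V_k\}$ satisfies $H_{V_*}=G_*$. If
$G_*$ has order $r$, then this realization is minimal, and the eigenvalues of
$A_{V_*}$ are determined by $G_*$. Hence the eigenvalues of $A_{V_k}$ converge.
\end{proof}

\subsection{Stability of the limit for one input}

For $m=1$ we can say more about the limit. In this subsection the
realization~\eqref{eq:H} is assumed minimal, so $B$ is a cyclic vector of $A$.

For $\sigma\in(0,\infty)^r$, let $p_\sigma(\lambda)=\prod_i(\lambda+\sigma_i)$ and
$w=p_\sigma(A)^{-1}B$, and set
\[
V(\sigma)=\operatorname{span}\{w,Aw,\dots,A^{r-1}w\}.
\]
This space has dimension $r$ and depends smoothly on $\sigma$. If the $\sigma_i$
are distinct, partial fractions show that it is spanned by the vectors
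$(A+\sigma_iI)^{-1}B$.

For $V=V(\sigma)$ we have $V^TA^jw=A_V^jV^Tw$ for $j\le r$. So $V^Tw$ is a cyclic
vector of $A_V$, and so is $B_V=p_\sigma(A_V)V^Tw$. Therefore
\begin{equation}\label{eq:Gsigma}
G_\sigma:=H_{V(\sigma)}=\sum_{j=1}^r\frac{\psi_j}{s+\tau_j},\qquad
\psi_j>0,\quad 0<\tau_1<\dots<\tau_r .
\end{equation}
The map $\Phi(\sigma):=\tau$ is smooth. On the open set
$\Omega=\{0<\sigma_1<\dots<\sigma_r\}$, IRKA is the iteration
$\sigma^{k+1}=\Phi(\sigma^k)$. We also define the best error for prescribed poles,
\[
E(\sigma):=\min_{\psi\in\R^r}\Big\|H-\sum_i\frac{\psi_i}{s+\sigma_i}\Big\|^2,
\qquad\sigma\in\Omega .
\]

Item~(b) of the next lemma is essentially the local analysis of~\cite{FBG}. We
state it in the form of the stability criterion of~\cite{BL} and include a
short proof.

\begin{lemma}\label{lem:jac}
\begin{enumerate}[(a)]
\item The Jacobian $\Phi'(\sigma)$ is invertible at every $\sigma\in\Omega$.
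\item If $\Phi(\sigma)=\sigma$, then $\nabla E(\sigma)=0$, and there are positive
definite matrices $\Gamma$ and $\Lambda$ with
\[
\Phi'(\sigma)=\Gamma^{-1}\Lambda,\qquad\nabla^2E(\sigma)=2(\Gamma-\Lambda).
\]
Hence $\rho(\Phi'(\sigma))\le1$ if and only if $\nabla^2E(\sigma)\succeq0$, and
$\rho(\Phi'(\sigma))<1$ if and only if $\nabla^2E(\sigma)$ is positive definite.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=H-G_\sigma$. By Lemma~\ref{lem:galerkin}(a), $e(\sigma_i)=e'(\sigma_i)=0$. We
claim that $e''(\sigma_i)>0$. By~\eqref{eq:dist}, $e(s)$ is at least
$\lambda_{\min}(A)$ times the squared distance from $(A+sI)^{-1}B$ to $V(\sigma)$.
So it suffices to show that $(A+\sigma_iI)^{-2}B\notin V(\sigma)$. If this failed,
then, since $B$ is cyclic and $r<n$, we would have a polynomial identity
$p_\sigma(\lambda)/(\lambda+\sigma_i)=(\lambda+\sigma_i)p(\lambda)$ for some $p$. This
is impossible because $p_\sigma$ has simple zeros.

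Now vary $\sigma$ with velocity $\dot\sigma$, and let $\dot G$, $\dot\psi$ and
$\dot\tau$ be the induced variations in~\eqref{eq:Gsigma}. Differentiating
$e(\sigma_i)=e'(\sigma_i)=0$ gives
\begin{equation}\label{eq:lin}
\dot G(\sigma_i)=0,\qquad\dot G'(\sigma_i)=e''(\sigma_i)\,\dot\sigma_i,\qquad i=1,\dots,r .
\end{equation}

For item~(a), suppose $\dot\tau=0$. Then $\dot G=\sum_j\dot\psi_j/(s+\tau_j)$ has $r$
distinct zeros, so $\dot G=0$. By~\eqref{eq:lin}, $\dot\sigma=0$.

For item~(b), we have $\tau=\sigma$. Let $k_i=1/(s+\sigma_i)$ and
$l_i=-\psi_i/(s+\sigma_i)^2$, so that $\langle R,k_i\rangle=R(\sigma_i)$ and
$\langle R,l_i\rangle=\psi_iR'(\sigma_i)$. Let $l_i^\perp$ be the component of $l_i$
orthogonal to all the $k_j$, and put
\[
\Gamma=\big[\langle l_i^\perp,l_j^\perp\rangle\big],\qquad
\Lambda=\diag\big(\psi_ie''(\sigma_i)\big).
\]
Both matrices are positive definite. The first condition in~\eqref{eq:lin} gives
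$\dot G=\sum_j\dot\tau_jl_j^\perp$. The second then reads
$\Gamma\dot\tau=\Lambda\dot\sigma$.

Finally, consider $\|H-\sum_i\psi_i/(s+\sigma_i)\|^2$ as a function of the
independent variables $(\psi,\sigma)$. Its gradient vanishes at the fixed point,
because $e$ is orthogonal to all $k_i$ and $l_i$. Its second derivative in a
direction $(\alpha,\eta)$ is
\[
2\Big\|\sum_i\alpha_ik_i+\sum_i\eta_il_i\Big\|^2-2\eta^T\Lambda\eta .
\]
Minimizing over $\alpha$ gives $\nabla^2E=2(\Gamma-\Lambda)$.
\end{proof}

We will use the center-stable manifold theorem~\cite[Thm.~III.7]{Shub}: if a
smooth local diffeomorphism has a fixed point with an eigenvalue of modulus
greater than one, then that point has a neighborhood such that all forward
orbits staying in it lie in a $C^1$ submanifold of positive codimension. The
passage from this local statement to a global one follows~\cite{Lee}.

\begin{theorem}\label{thm:siso}
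Let $m=1$, and let the realization~\eqref{eq:H} be minimal.
\begin{enumerate}[(a)]
\item For every $\sigma^0\in\Omega$, the shifts $\sigma^k$ converge to a fixed point
$\sigma^*\in\Omega$ of $\Phi$, and the limiting model has order $r$.
\item For Lebesgue-almost every $\sigma^0\in\Omega$, the limit satisfies
$\nabla E(\sigma^*)=0$ and $\nabla^2E(\sigma^*)\succeq0$. If this Hessian is
non-singular, then $\sigma^*$ is a strict local minimizer of $E$ and the
convergence is linear.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge1$, the vector $\sigma^k$ lies in the compact box
$[\lambda_{\min}(A),\lambda_{\max}(A)]^r$. By Theorem~\ref{thm:conv},
$G_{\sigma^k}\to G_*$. Hence $G_*=G_{\bar\sigma}$ for any limit point $\bar\sigma$ of
$\{\sigma^k\}$. By~\eqref{eq:Gsigma}, $G_*$ has $r$ distinct poles. Item~(a) now
follows from Theorem~\ref{thm:conv}(c) and the continuity of $\Phi$.

For item~(b), cover the fixed points with $\rho(\Phi')>1$ by countably many of
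the neighborhoods given by the center-stable manifold theorem. An orbit that
converges to one of these points eventually stays in one of the neighborhoods.
It therefore meets one of countably many null sets. By Lemma~\ref{lem:jac}(a),
the preimage of a null set under any iterate of $\Phi$ is a null set. So
$\rho(\Phi'(\sigma^*))\le1$ for almost every $\sigma^0$, and
Lemma~\ref{lem:jac}(b) gives the remaining claims.
\end{proof}

\begin{example}\label{eg:three}
{\rm
Let $H(s)=1/(s+\frac19)+9/(s+9)$ and $r=1$. A direct computation gives
\[
\Phi(\sigma)=\frac{73\sigma^2+18\sigma+9}{9\sigma^2+18\sigma+73},\qquad
\Phi(\sigma)-\sigma=-\frac{(\sigma-1)(9\sigma^2-46\sigma+9)}{9\sigma^2+18\sigma+73}.
\]
The map $\Phi$ is increasing and has three fixed points, $1$ and
$\sigma_\pm=(23\pm8\sqrt7)/9$. Starts in $(0,1)$ converge to $\sigma_-$, and starts
in $(1,\infty)$ converge to $\sigma_+$. At $\sigma=1$ we have $\Phi'(1)=32/25>1$.
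Thus the limit can depend on the start, and the exceptional set in
Theorem~\ref{thm:siso}(b) can be non-empty.
}
\end{example}

\section{Application to the complexity of model reduction}\label{sec:hard}

Theorem~\ref{thm:conv} does not promise a global minimizer. In this section we
show that no polynomial-time method can promise one, unless $\mathrm P=\mathrm{NP}$.
We build a system in which all modes carry the same energy, so that all
coordinate subspaces tie in~\eqref{eq:max}. A weak coupling along the edges of a
graph then breaks the ties according to the size of a cut.

Weighted low-rank approximation with unrestricted weights is known to be
NP-hard~\cite{GG}. That result does not cover~\eqref{eq:three}, where the weights
are sums of two eigenvalues of $A$.

\begin{theorem}\label{thm:hard}
The following problem is NP-hard: given a diagonal matrix $A$ with positive
integer diagonal entries, a matrix $B\in\{0,1\}^{n\times m}$, and integers $r$ and
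$t$, decide whether some $G\in\cR_r$ satisfies $\|H-G\|^2\le t$. Moreover, unless
$\mathrm P=\mathrm{NP}$, there is no fully polynomial-time approximation scheme
for the optimal value of~\eqref{eq:mor}.
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem of deciding whether an unweighted graph
has a cut with at least $\kappa$ edges~\cite{GJS}. Let the graph have $r\ge2$
vertices, and assume $1\le\kappa\le r^2$. Add $r$ isolated vertices, and number
all vertices $1,\dots,n$ with $n=2r$. The size $\kappa_*\le n^2/4$ of a maximum
cut is then attained by a partition into two sets of size $r$.

\smallskip\noindent\emph{The system.}
Set
\[
L=100n^3,\qquad\varepsilon=L^{-12},\qquad a_i=L+i,\qquad
\Delta=\diag(a_i),\qquad D=\Delta^{-1},
\]
and let $A=\Delta^2$. Let $W_{ij}=|i-j|$ if $\{i,j\}$ is an edge, and $W_{ij}=0$
otherwise. We will use the numbers
\[
c_{ij}=a_i^2+a_j^2,\qquad d_{ij}=2a_ia_j .
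\]
They lie in $[2L^2,2(L+n)^2]\subset[2L^2,8L^2]$ and satisfy
$c_{ij}-d_{ij}=(i-j)^2$. For symmetric $X$,
\[
\|X\|_A^2=\sum_{i,j}c_{ij}X_{ij}^2=2\|\Delta X\|_F^2,
\qquad\text{and in particular}\quad\|W\|_A^2\le8n^4L^2 .
\]

Let $P=L^{12}D+W$. The matrix $\Theta=AP+PA$ has the diagonal entries $2L^{12}a_i$
and the off-diagonal entries $c_{ij}W_{ij}$. It is therefore a non-negative,
diagonally dominant integer matrix. Denote the unit vectors by $\mathbf e_i$.
Form $B$ from $\Theta_{ij}$ copies of the column $\mathbf e_i+\mathbf e_j$ for each
edge, and $\Theta_{ii}-\sum_{j\ne i}\Theta_{ij}$ copies of $\mathbf e_i$ for each
vertex. Then $BB^T=\Theta$, so $P$ is the Gramian. The number of columns of $B$ is
polynomial in $n$.

By Theorem~\ref{thm:vc}, the optimal value of~\eqref{eq:mor} is $L^{24}\gamma$, where
\[
\gamma=\min_{X\succeq0,\ \rank X\le r}J(X),\qquad J(X):=\|D+\varepsilon W-X\|_A^2 .
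\]
With $u=8L^4\varepsilon^2$, we will prove that
\begin{equation}\label{eq:sandwich}
2r-u\big(\kappa_*+\tfrac14\big)\ \le\ \gamma\ \le\ 2r-u\big(\kappa_*-\tfrac14\big).
\end{equation}

\smallskip\noindent\emph{A block expansion.}
Let $S$ and $T$ partition the vertices into two sets of size $r$, and write
$X=\left[\begin{smallmatrix}X_1&U^T\\U&X_2\end{smallmatrix}\right]$ accordingly. Since $W$ has a
zero diagonal,
\begin{equation}\label{eq:block}
J(X)=2r+2\sum_{i\in T,\,j\in S}c_{ij}(\varepsilon W_{ij}-U_{ij})^2
-4\sum_{i\in T}a_i(X_2)_{ii}+J_0,
\end{equation}
where
\[
J_0=\|D_S+\varepsilon W_{SS}-X_1\|_A^2+\|\varepsilon W_{TT}-X_2\|_A^2\ \ge\ 0 ,
\]
and each block is measured with its own weights $c_{ij}$. We also need the
elementary formula
\begin{equation}\label{eq:scalar}
\min_{z\in\R}\big[c(w-z)^2-dz^2\big]=-\frac{cd\,w^2}{c-d}\qquad\text{for }0<d<c,
\end{equation}
where the minimum is attained at $z=cw/(c-d)$.

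\smallskip\noindent\emph{The upper bound.}
Let $(S,T)$ be a maximum cut, and choose
\[
X_1=D_S,\qquad U_{ij}=\frac{\varepsilon c_{ij}W_{ij}}{(i-j)^2},\qquad X_2=U\Delta_SU^T .
\]
Then $X\succeq0$ has rank $r$, and
$4\sum_ia_i(X_2)_{ii}=2\sum_{i,j}d_{ij}U_{ij}^2$. By~\eqref{eq:scalar}, each cut edge
contributes $-2\varepsilon^2c_{ij}d_{ij}\le-u$ to~\eqref{eq:block}. All other pairs
in $T\times S$ contribute zero.

Since $|U_{ij}|\le8\varepsilon L^2$, the entries of $X_2$ are at most
$128n\varepsilon^2L^5$. Hence
$\|X_2\|_A^2\le2^{17}n^4\varepsilon^4L^{12}\le\varepsilon^2$, and
\[
J_0\le2\varepsilon^2\|W\|_A^2+2\|X_2\|_A^2\le(16n^4L^2+2)\varepsilon^2\le u/4 .
\]
This proves the right inequality in~\eqref{eq:sandwich}.

\smallskip\noindent\emph{Location of a minimizer.}
Let $X$ attain $\gamma$, and put $Y=\Delta X$. Comparing with a matrix that keeps
$r$ diagonal entries of $D$ gives $\gamma\le2r+\varepsilon^2\|W\|_A^2$. By the triangle
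inequality,
\[
\sqrt2\,\|I-Y\|_F=\|D-X\|_A\le\sqrt{2r}+2\varepsilon\|W\|_A .
\]
Therefore $\|I-Y\|_F^2\le(\sqrt r+4\varepsilon n^2L)^2\le r+L^{-10}$.

Let $Q$ be the orthogonal projector onto $\ran(X)$. Since $Y=YQ$,
\[
\|I-Y\|_F^2=n-\rank X+\|Q-Y\|_F^2 .
\]
Hence $\rank X=r$ and $\|Q-Y\|_F\le L^{-5}$. The matrix $Y\Delta=\Delta X\Delta$ is
symmetric, so
\[
Q\Delta-\Delta Q=(Q-Y)\Delta-\Delta(Q-Y)^T .
\]
The right side has Frobenius norm at most $4L^{-4}$. As $|a_i-a_j|\ge1$ for
$i\ne j$, the off-diagonal part of $Q$ obeys the same bound. From $Q^2=Q$ we get
\[
\sum_iQ_{ii}(1-Q_{ii})=\sum_{i\ne j}Q_{ij}^2\le16L^{-8}.
\]

Let $S=\{i\mid Q_{ii}>1/2\}$, let $T$ be its complement, and let $I_S$ be the
coordinate projector onto $S$. The last estimate gives
$\sum_i|Q_{ii}-(I_S)_{ii}|\le32L^{-8}$. Since $\tr Q=r$, it follows that $|S|=r$.
Moreover,
\[
\|Y-I_S\|_F\le L^{-5}+4L^{-4}+32L^{-8}\le5L^{-4}.
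\]
Thus the eigenvalues of the block $\Delta_SX_1$ of $Y$ are within $5L^{-4}$ of $1$.
This block is similar to $\Delta_S^{1/2}X_1\Delta_S^{1/2}$. Consequently $X_1$ is
positive definite, and
\begin{equation}\label{eq:inv}
X_1^{-1}\preceq(1+\zeta)\Delta_S,\qquad\zeta=6L^{-4}.
\end{equation}

\smallskip\noindent\emph{The lower bound.}
Because $\rank X=r$, we have $X_2=UX_1^{-1}U^T$. By~\eqref{eq:block}
and~\eqref{eq:inv},
\[
\gamma\ge2r+2\sum_{i\in T,\,j\in S}
\big[c_{ij}(\varepsilon W_{ij}-U_{ij})^2-(1+\zeta)d_{ij}U_{ij}^2\big].
\]
Here $c_{ij}-(1+\zeta)d_{ij}\ge(i-j)^2(1-48L^{-2})>0$, so~\eqref{eq:scalar} applies.
A pair that is not an edge makes a non-negative contribution. A cut edge
contributes at least
\[
-\frac{2\varepsilon^2c_{ij}d_{ij}(1+\zeta)}{1-48L^{-2}}
\ \ge\ -u\,\frac{(1+n/L)^4(1+\zeta)}{1-48L^{-2}}\ \ge\ -u\Big(1+\frac1{n^2}\Big).
\]
There are at most $\kappa_*\le n^2/4$ cut edges. This proves the left inequality
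in~\eqref{eq:sandwich}.

\smallskip\noindent\emph{Conclusion.}
Take $t=2rL^{24}-8L^4\kappa+4L^4$. By~\eqref{eq:sandwich}, the optimal value
$L^{24}\gamma$ is at most $t-2L^4$ if $\kappa_*\ge\kappa$. It is at least $t+2L^4$ if
$\kappa_*\le\kappa-1$. This proves NP-hardness. Since $0<t\le2rL^{24}$, a relative
accuracy that is inverse polynomial in $n$ separates the two cases. This proves
the last assertion.
\end{proof}

Symmetric systems are particular stable systems, and Theorem~\ref{thm:hard}
places no structural restriction on $G$. Hence $\Htwo$-optimal model reduction of
general multi-input multi-output systems is NP-hard as well.

\section{Concluding remarks}\label{sec:end}

For state-space symmetric systems, $\Htwo$-optimal model reduction is the
maximization of a convex function over the Galerkin range, and IRKA is the
successive linearization of that maximization. This description gave us the
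monotone global convergence of IRKA, the symmetry of all optimal models, and
the NP-hardness of finding one.

Three questions are not settled here. For $m>1$ we have not excluded a limit of
order less than $r$ or a limit at a saddle. A limit of lower order is impossible
once an iterate has a smaller error than every model of order $r-1$. Next, the
reduction in Section~\ref{sec:hard} uses a number of inputs that grows with $n$,
so the complexity for fixed $m$, and in particular for $m=1$, remains open.
Finally, Lemma~\ref{lem:galerkin} relies on symmetry, and our convergence results
make no claim about IRKA for non-symmetric systems.

\end{document}
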